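\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Energy identity for the Chern--Simons--Higgs equation]
{A short proof of the energy identity for the Chern--Simons--Higgs equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern--Simons--Higgs equation, blow-up, energy identity, vortex point,
isoperimetric inequality}

\begin{abstract}
Li and Liu proved that the local mass at a blow-up point of the self-dual
Chern--Simons--Higgs equation is the sum of the energies of the bubbles. They also
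showed that a vortex point carries either one singular bubble, or several regular
bubbles whose energies satisfy a quadratic relation. We give a short proof of their
theorem. The Pohozaev identity gives the exact amount of potential carried by any
mass outside a bubble, and this amount is larger than the isoperimetric inequality
allows. The proof needs no decay estimates, no classification of entire solutions
and no induction on the bubbles.
\end{abstract}
\maketitle

\section{Introduction}

The Chern--Simons--Higgs model with the sixth order potential of Hong--Kim--Pac
\cite{HKP} and Jackiw--Weinberg \cite{JW} has self-dual vortex solutions. They are
described by one scalar equation for $v=\log|\phi|^2$, where $\phi$ is the Higgs
field. This note concerns the loss of compactness for that equation.

Let $M$ be a compact connected Riemann surface with a smooth conformal metric of
area $1$. Fix distinct vortex points $p_1,\dots,p_J$ with positive integer
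multiplicities $N_1,\dots,N_J$, and put $\bar N=\sum_jN_j$. We consider solutions of
\begin{equation}\label{eq:v}
\Delta v_n=\lambda_ne^{v_n}(e^{v_n}-1)+4\pi\sum_{j=1}^JN_j\delta_{p_j}
\quad\text{in }M,\qquad \lambda_n\to+\infty .
\end{equation}
Let $u_0$ be the solution of $\Delta u_0=-4\pi\bar N+4\pi\sum_jN_j\delta_{p_j}$ with
mean zero. Then $u_n=v_n-u_0$ is smooth, and we set
\[
\bar u_n=\int_Mu_n\,dM,\qquad w_n=u_n-\bar u_n,\qquad
c=\lim_{n\to\infty}\lambda_ne^{\bar u_n}.
\]
Choe--Kim \cite{CK} and Lan--Li \cite{LanLi} showed that $c$ governs the behavior of
the sequence. When $c=\infty$, $u_n$ tends to $-u_0$. When $c<\infty$, a subsequence
of $w_n$ converges weakly in $W^{1,p}(M)$, $1<p<2$, and the limit equation may
contain finitely many Dirac masses. We study the second case.

We call $q\in M$ a \emph{blow-up point} if $w_n(x_n)\to+\infty$ for some $x_n\to q$.
Its \emph{local mass} is
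\[
\beta(q)=\lim_{\rho\to0}\lim_{n\to\infty}\frac1{2\pi}\int_{B_\rho(q)}
\lambda_ne^{v_n}(1-e^{v_n})\,dM .
\]
Let $N$ be the multiplicity of $q$, with $N=0$ if $q$ is not a vortex point. Near $q$
we use a conformal coordinate in which $q=0$ and the metric is $K(x)|dx|^2$ with
$K(0)=1$. A \emph{bubble} at $q$ is a sequence $(x_n,\mu_n)$, with $x_n\to0$ and
$\mu_n\to0^+$, such that $w_n(x_n+\mu_nx)-w_n(x_n)$ converges in $C^2_{loc}(\R^2)$ to
a solution $\varphi$ of
\begin{equation}\label{eq:bubble}
-\Delta\varphi=he^{\varphi}(1-\delta he^{\varphi}),\qquad
\delta he^\varphi\le1,\qquad \int_{\R^2}he^\varphi\,dx<\infty .
\end{equation}
Here $\delta\ge0$ is a constant. Either $h\equiv1$, and the bubble is \emph{regular},
or $N>0$ and $h=|x-x_0|^{2N}$ for some $x_0\in\R^2$, and the bubble is
\emph{singular}. Its \emph{energy} is
\[
b=\frac1{2\pi}\int_{\R^2}he^{\varphi}(1-\delta he^{\varphi})\,dx .
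\]
We always have $b>0$, since $\delta he^\varphi\equiv1$ is incompatible with
\eqref{eq:bubble}. As usual, bubbles are counted along subsequences, and two bubbles
are identified when $\mu_n/\mu_n'+\mu_n'/\mu_n+|x_n-x_n'|/\mu_n$ is bounded.

We reprove the following theorem of Li and Liu.

\begin{thm}[{\cite[Theorem 1.2]{LL}}]\label{thm:main}
Let $v_n$ solve \eqref{eq:v} and assume $c<\infty$. After passing to a subsequence,
the following statements hold.
\begin{itemize}
\item[(1)] If $c>0$, then $w_n$ converges in $C^2(M)$. In particular, the limit
equation contains no Dirac mass.
\item[(2)] If $c=0$ and the blow-up point $q$ is not a vortex point, then there is
exactly one bubble at $q$. It is regular, and $\beta(q)=b\ge4$.
\item[(3)] If $c=0$ and the blow-up point $q$ is a vortex point of multiplicity $N$,
then exactly one of the following holds.
\begin{itemize}
\item[(3-1)] There is exactly one bubble at $q$. It is singular, and
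$\beta(q)=b\ge4(1+N)$.
\item[(3-2)] There are $L\ge2$ bubbles at $q$, and all of them are regular. Their
energies satisfy $b_k\ge4$, $\beta(q)=\sum_{k=1}^Lb_k$, and
\begin{equation}\label{eq:quad}
\sum_{k=1}^Lb_k^2=\Big(\sum_{k=1}^Lb_k\Big)^2-4N\sum_{k=1}^Lb_k .
\end{equation}
\end{itemize}
\end{itemize}
\end{thm}

Thus a singular bubble at a vortex point forces (3-1), and a regular one forces
(3-2). The wording ``more than two bubbles'' in \cite{LL} means $L\ge2$, as the proof
there shows. Their result for small $\bar N$ follows by arithmetic.

\begin{cor}[{\cite[Theorem 1.3]{LL}}]\label{cor:small}
Assume $c<\infty$, and let a vortex point $q$ of multiplicity $N$ be a blow-up point.
Then $\bar N\ge2(1+N)\geq4$. If $\bar N=5$, there is no other blow-up point. If $q$ is
the only blow-up point, and either $\bar N\in\{5,7\}$ or $(\bar N,N)=(6,1)$, then
{\rm(3-1)} holds.
\end{cor}

For the Liouville equation, the energy identity is due to Li--Shafrir \cite{LS} and
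simple blow-up to Y.~Y.~Li \cite{Li}; for singular sources see \cite{BT,KL}. For
\eqref{eq:v}, blow-up away from the vortex points was studied in \cite{CK,LY}, and
related bubbling in the plane in \cite{CKL}. The proof in \cite{LL} selects bubbling
discs, establishes oscillation, decay and gradient estimates around them, and then
merges the discs by induction. Recently Lee and Zhang \cite{LZ} went further. They
showed that the bubbles in (3-2) have equal energies and form a regular polygon, and
they constructed examples, including ones with $L=2$. Their analysis uses the known
entire profiles, pointwise estimates for each bubble, and a separate estimate outside
the cluster. We do not reprove those refinements.

The difficulty in Theorem~\ref{thm:main} is that the Pohozaev identity involves, besides
the mass $\alpha$, the integral $P$ of the potential, and $P$ is not a fixed multiple of
$\alpha$. In our normalization, a disc surrounded by a nearly empty annulus satisfies
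$P=\alpha^2-4\nu\alpha$, where $\nu$ is the multiplicity it encloses. Suppose that a
larger disc of this kind has the same $\nu$ and an additional mass $d$. If $\alpha>0$,
the region between the two discs then carries potential at least $d^2+8d$. But the
isoperimetric inequality shows that it carries at most $d^2+4d$, however the mass is
distributed in it. Hence $d=0$. This one comparison excludes both neck energy and
further bubbles. At a vortex point it shows that all the mass is visible at a single
scale, and the Brezis--Merle alternative at that scale is the alternative in (3).

The ingredients are classical. The level set computation in Lemma~\ref{lem:iso} is the
one in Bandle's book \cite{Ba} and in Ding's lemma \cite{CL}. Lions \cite{Lions} and
Chanillo--Kiessling \cite{ChK} compared it with the Pohozaev identity to prove radial
symmetry. The symmetrized kernel in Lemma~\ref{lem:poh} comes from vortex dynamics
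\cite{De} and was used for mean field equations by Ohtsuka--Suzuki \cite{OS}. The two
forms of the Pohozaev identity, and their use in deriving \eqref{eq:quad}, are as in
\cite{LL}. The Brezis--Merle alternative is applied at intermediate scales in
\cite{LZ} as well. Our contribution is to apply the isoperimetric comparison to the
region between two discs (Proposition~\ref{prop:noloss}), and to reduce the theorem to
it. Besides standard elliptic theory and isoperimetric inequalities, we use only the
results of Brezis--Merle stated in Theorem~\ref{thm:BM}.

Section~\ref{sec:lemmas} contains the inequality, the identity and their comparison.
Theorem~\ref{thm:main} and Corollary~\ref{cor:small} are proved in
Section~\ref{sec:proof}.

\section{Basic lemmas}\label{sec:lemmas}

From now on $c<\infty$. Constants $C$ do not depend on $n$, and we pass to
subsequences without comment. We first recall the result that we quote.

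\begin{thm}[{\cite[Corollary 4 and Theorem 3]{BM}}]\label{thm:BM}
Let $-\Delta W_n=V_ne^{W_n}$ in a bounded domain $\Omega\subset\R^2$, with
$0\le V_n\le C$.
\begin{itemize}
\item[(a)] If $\int_\Omega W_n^+\le C$ and $\int_\Omega V_ne^{W_n}\le2\pi$, then $W_n$
is uniformly bounded from above on compact subsets of $\Omega$.
\item[(b)] If $\int_\Omega e^{W_n}\le C$, then a subsequence satisfies one of the
following:
\begin{itemize}
\item[(i)] $W_n$ is bounded in $L^\infty_{loc}(\Omega)$;
\item[(ii)] $W_n\to-\infty$ locally uniformly in $\Omega$;
\item[(iii)] there is a finite nonempty set $S\subset\Omega$ such that $W_n\to-\infty$
locally uniformly in $\Omega\setminus S$, and
$V_ne^{W_n}\rightharpoonup\sum_{z\in S}m_z\delta_z$ with $m_z\ge4\pi$.
\end{itemize}
\end{itemize}
\end{thm}

Define the smooth functions
\[
f_n=\lambda_ne^{v_n}(1-e^{v_n}),\qquad F_n=\lambda_ne^{v_n}(1-\tfrac12e^{v_n}),
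\]
which satisfy $\nabla F_n=f_n\nabla v_n$. The \emph{mass} and the \emph{potential} are
the measures
\[
\alpha_n(\Omega)=\frac1{2\pi}\int_\Omega f_n\,dM,\qquad
P_n(\Omega)=\frac2\pi\int_\Omega F_n\,dM .
\]
Evaluating \eqref{eq:v} at a maximum point gives $v_n\le0$. Therefore
\[
0\le f_n\le\lambda_n,\qquad \lambda_ne^{v_n}\le2F_n,\qquad 4\alpha_n\le P_n .
\]
Since $-\Delta w_n=f_n-4\pi\bar N$, we have $\alpha_n(M)=2\bar N$, and Green's formula
gives $\|w_n\|_{L^1(M)}\le C$.

Our first lemma bounds the potential by the mass. Lengths and areas refer to the metric
of $M$.

\begin{lem}\label{lem:iso}
Let $\Omega\subset M$ be open, $0<\eps<\frac12$ and $\kappa>0$. Suppose that
$e^{v_n}\le\eps$ on $\partial\Omega$, and that $|\partial G|^2\ge\kappa|G|$ for every
smooth open set $G\subset\Omega\cap\{e^{v_n}>\eps\}$. Then
\[
(1-2\eps)P_n(\Omega)\le\frac{4\pi}{\kappa}\,\alpha_n(\Omega)^2+4\alpha_n(\Omega).
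\]
\end{lem}

\begin{proof}
We drop the index $n$. Let $\Phi(t)=\lambda e^t(1-\frac12e^t)$, so that $F=\Phi(v)$,
$f=\Phi'(v)$, and $\Phi$ increases on $(-\infty,0]$. For $\log\eps<t<0$ put
$G_t=\Omega\cap\{v>t\}$ and $m(t)=\int_{G_t}f$. The closure of $G_t$ lies in $\Omega$.
It contains no vortex point, because $v=-\infty$ at those points. By Sard's theorem,
the divergence theorem and the coarea formula, for almost every $t$,
\[
m(t)=\int_{\partial G_t}|\nabla v|,\qquad
-m'(t)\ge\Phi'(t)\int_{\partial G_t}\frac1{|\nabla v|}.
\]
The Cauchy--Schwarz inequality now gives
\[
\kappa\,\Phi'(t)|G_t|\le\Phi'(t)|\partial G_t|^2\le-m(t)m'(t).
\]
We integrate over $(\log\eps,0)$. Since $m$ is nonincreasing, we obtain
\[
\int_\Omega\big(F-\Phi(\log\eps)\big)^+\le\frac1{2\kappa}\Big(\int_\Omega f\Big)^2 .
\]
The remaining part of $F$ satisfies
\[
\min\{F,\Phi(\log\eps)\}\le\lambda\min\{e^v,\eps\}
\le\lambda e^v(1-e^v)+\eps\lambda e^v\le f+2\eps F .
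\]
Integrate this over $\Omega$, add the two estimates, and multiply by $2/\pi$.
\end{proof}

Because $c<\infty$, we have $\bar u_n\to-\infty$, while $v_n-\bar u_n=u_0+w_n$ is
bounded in $L^1(M)$. So the set $\{e^{v_n}>\frac14\}$ has area at most $\frac12$ for
large $n$. On subsets of area at most $\frac12$, the surface $M$ satisfies an
isoperimetric inequality with a fixed $\kappa>0$. Lemma~\ref{lem:iso} with $\Omega=M$
and $\eps=\frac14$ thus gives
\begin{equation}\label{eq:L1}
\int_M\lambda_ne^{v_n}\,dM\le\pi P_n(M)\le C .
\end{equation}

Now fix any $q\in M$, of multiplicity $N\ge0$, and use the coordinate of the
introduction. From here on $\Delta$, $\nabla$ and discs are Euclidean. Assume, only to
simplify notation, that the chart contains $\overline{B_1}=\overline{B_1(0)}$ and no
vortex point other than possibly $0$. Then $u_0=2N\log|x|+\zeta$ with $\zeta$ smooth.
The function $w_n+\int_{B_1}\log|x-y|\,d\alpha_n(y)$ is bounded in $L^1(B_1)$ and has
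Laplacian $4\pi\bar NK$, so it is bounded in $C^1(B_{1/2})$. Hence, uniformly in
$B_{1/2}$,
\begin{align}
w_n(x)&=-\int_{B_1}\log|x-y|\,d\alpha_n(y)+O(1),\label{eq:green}\\
\nabla v_n(x)&=-\int_{B_1}\frac{x-y}{|x-y|^2}\,d\alpha_n(y)+\frac{2Nx}{|x|^2}+O(1).
\label{eq:grad}
\end{align}
For a disc $D$, we write $RD$ for the concentric disc with $R$ times the radius.

\begin{defn}
A sequence of discs $D_n=B_{r_n}(y_n)$ with $y_n\to0$ is \emph{isolated} if there are
$R_n\to\infty$ such that $R_nr_n\to0$, $P_n(R_nD_n\setminus D_n)\to0$, and one of the
following holds:
\begin{itemize}
\item $y_n=0$ for all $n$, in which case we put $\nu=N$;
\item $R_nD_n$ contains no vortex point for any $n$, in which case we put $\nu=0$.
\end{itemize}
We call $\nu$ its \emph{multiplicity}, and write $\alpha(D)=\lim\alpha_n(D_n)$ and
$P(D)=\lim P_n(D_n)$.
\end{defn}

If $D_n$ is isolated, so is $2D_n$, with the same $\nu$, $\alpha$ and $P$.

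\begin{rem}\label{rem:slow}
Isolated discs come from weak limits. Let $\sigma_n$ be measures on $\R^2$ of bounded
total mass which converge to $\sigma$ against compactly supported continuous functions,
and let $z\in\R^2$. By a diagonal argument,
\[
\sigma_n(B_{t_n}(z))\to\sigma(\{z\}),\qquad \sigma_n(B_{T_n}(0))\to\sigma(\R^2)
\]
whenever $t_n\to0$ and $T_n\to\infty$ slowly enough. We may arrange the same limits for
the radii $\sqrt{t_n}$ and $T_n^2$, and then the annuli in between have vanishing
measure. We shall apply this to $\alpha_n$ and $P_n$, or to their rescalings,
simultaneously.
\end{rem}

The next lemma is the Pohozaev identity. In this form it requires no information on
the boundary of the disc.

\begin{lem}\label{lem:poh}
An isolated sequence of discs of multiplicity $\nu$ satisfies
\[
P(D)=\alpha(D)^2-4\nu\,\alpha(D).
\]
In particular, either $\alpha(D)=0$ or $\alpha(D)\ge4(1+\nu)$.
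\end{lem}

\begin{proof}
Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and
put
\[
X(x)=\chi\Big(\frac{|x-y_n|}{r_n}\Big)(x-y_n),\qquad
H(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
Then $|X|\le Cr_n$, $|\nabla X|\le C$ and $|H|\le C$. Also $X(0)=0$ if $N>0$. We
integrate by parts, using $\nabla F_n=f_n\nabla v_n$ and \eqref{eq:L1}. Then we insert
\eqref{eq:grad} and symmetrize in $x$ and $y$:
\begin{align*}
\frac12\int\operatorname{div}X\,dP_n
&=-2\int X\cdot\nabla v_n\,d\alpha_n+O(r_n)\\
&=\iint_{B_1\times B_1}H\,d\alpha_n\,d\alpha_n
-4N\int_{B_1}H(x,0)\,d\alpha_n(x)+O(r_n).
\end{align*}
The annulus $R_nD_n\setminus D_n$ contributes $o(1)$ to each of the bounded integrands
$\operatorname{div}X$ and $H$. So the left side tends to $P(D)$. The kernel $H$ equals
$1$ if both points lie in $D_n$, and $0$ if both lie outside $R_nD_n$. It is
$O(1/R_n)$ if one lies in $D_n$ and the other outside $R_nD_n$. So the right side tends
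to $\alpha(D)^2-4\nu\alpha(D)$. The last assertion follows from $P(D)\ge4\alpha(D)$.
\end{proof}

We now compare the two lemmas.

\begin{prop}\label{prop:noloss}
Let $D_n\subset D_n'$ be isolated sequences of discs with the same multiplicity $\nu$.
If $\alpha(D)>0$, then $\alpha(D')=\alpha(D)$.
\end{prop}

\begin{proof}
Write $D_n=B_{r_n}(y_n)$ and
\begin{equation}\label{eq:U}
U_n(x)=v_n(y_n+r_nx)+\log(\lambda_nr_n^2).
\end{equation}
Away from the vortex point, $-\Delta U_n=V_ne^{U_n}$, where $V_n$ is the value of
$K(1-e^{v_n})$ at $y_n+r_nx$, so that $0\le V_n\le C$. On the annulus $1<|x|<3$ the
integral of $e^{U_n}$ tends to zero. Only alternative (ii) of Theorem~\ref{thm:BM} is
possible there, so $U_n\to-\infty$ uniformly on $|x|=2$. Moreover
$\lambda_nr_n^2\ge C^{-1}$, because $f_n\le\lambda_n$ and $\alpha(D)>0$. Hence
$e^{v_n}\to0$ uniformly on $\partial(2D_n)$. The same argument applies to
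$\partial(2D_n')$.

The sets $\Omega_n=2D_n'\setminus\overline{2D_n}$ shrink to the origin. By the planar
isoperimetric inequality, Lemma~\ref{lem:iso} applies to them with $\kappa=4\pi-o(1)$
and $\eps=o(1)$. With $d=\alpha(D')-\alpha(D)\ge0$, it gives
\[
P(D')-P(D)\le d^2+4d .
\]
On the other hand, Lemma~\ref{lem:poh} gives $\alpha(D)\ge4(1+\nu)$ and
\[
P(D')-P(D)=d^2+\big(2\alpha(D)-4\nu\big)d\ge d^2+8d .
\]
Therefore $d=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We first treat discs that enclose no vortex point.

\begin{prop}\label{prop:one}
Let $D_n=B_{r_n}(y_n)$ be isolated, with $\nu=0$ and $\alpha(D)>0$. Then there is a
regular bubble $(x_n,\mu_n)$ with $x_n\in2D_n$, $\mu_n=o(r_n)$ and energy
$b=\alpha(D)$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:BM}(b) on $B_3$ to the functions \eqref{eq:U}. The mass of
$B_1$ has a positive limit, and the mass of $B_3\setminus B_1$ and the integral of
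$e^{U_n}$ over it tend to zero. So (iii) holds, with $S\subset\overline{B_1}$. Let
$x_n$ be a maximum point of $v_n$ on $\overline{2D_n}$, and put
$\mu_n=(\lambda_ne^{v_n(x_n)})^{-1/2}$. By (iii), $x_n\in\frac32D_n$ for large $n$,
and $\mu_n=o(r_n)$.

On the expanding discs $|x|<r_n/(2\mu_n)$, the functions
$\varphi_n(x)=v_n(x_n+\mu_nx)-v_n(x_n)$ satisfy
\[
-\Delta\varphi_n=K(x_n+\mu_nx)\,e^{\varphi_n}(1-\delta_ne^{\varphi_n}),\qquad
\varphi_n\le\varphi_n(0)=0,\qquad\int e^{\varphi_n}\le C,
\]
where $\delta_n=e^{v_n(x_n)}\le1$. By the Harnack inequality and elliptic estimates,
$\varphi_n$ converges in $C^2_{loc}(\R^2)$ to a solution of \eqref{eq:bubble} with
$h\equiv1$. If $N>0$, then $\mu_n=o(|x_n|)$. So for every $N$ we have
$u_0(x_n+\mu_nx)-u_0(x_n)\to0$ in $C^2_{loc}(\R^2)$, and $(x_n,\mu_n)$ is a regular
bubble. Let $b>0$ be its energy.

By Remark~\ref{rem:slow}, if $T_n\to\infty$ slowly, the discs
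$B_{T_n\mu_n}(x_n)\subset2D_n$ are isolated, with multiplicity $0$ and limiting mass
$b$. Proposition~\ref{prop:noloss} gives $b=\alpha(2D)=\alpha(D)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We may assume that $\alpha_n$ and $P_n$ converge weakly on $M$. For $q\in M$, let
$\beta$ be the mass that the limit of $\alpha_n$ gives to $\{q\}$. If $\rho_n\to0$
slowly enough, the discs $D_n^*=B_{\rho_n}(0)$ are isolated, with multiplicity $N$ and
$\alpha(D^*)=\beta$. By Lemma~\ref{lem:poh},
\begin{equation}\label{eq:gap}
\beta=0\qquad\text{or}\qquad\beta\ge4(1+N).
\end{equation}
In particular, $\beta>0$ at only finitely many points.

\medskip\noindent\textbf{Step 1:} The blow-up points, and assertion (1).

Suppose $\beta=0$. The function $w_n+\zeta$ is bounded in $L^1(B_1)$ and solves
\[
-\Delta(w_n+\zeta)=Kf_n=V_ne^{w_n+\zeta},\qquad
V_n=\lambda_ne^{\bar u_n}K|x|^{2N}(1-e^{v_n})\in[0,C].
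\]
Theorem~\ref{thm:BM}(a), applied on a small disc, shows that $w_n\le C$ near $q$.

Suppose $\beta>0$. Then $\alpha_n(D_n^*)\ge2+2N$ for large $n$. For
$\rho_n<|x|<\frac12$ and $y\in D_n^*$ we have $|x-y|\le2|x|<1$, so \eqref{eq:green}
gives $w_n(x)\ge-(2+2N)\log|x|-C$. Thus $q$ is a blow-up point, and by \eqref{eq:L1}
\[
C\ge\lambda_ne^{\bar u_n}\int_{\rho_n<|x|<1/2}\frac{dx}{|x|^2}.
\]
The integral tends to infinity, so $c=0$.

Consequently, if $c>0$, then $w_n\le C$ on $M$, and $f_n$ is bounded. Since $w_n$ has
mean zero and $e^{u_0}$ is smooth, $L^p$ and Schauder estimates bound $w_n$ in
$C^{2,\gamma}(M)$ for $0<\gamma<1$. This proves (1).

If $c=0$, the blow-up points are exactly the points with $\beta>0$, and $f_n\to0$
locally uniformly away from them. Hence $\beta(q)=\beta$ at each of them, and the local
masses add up to $2\bar N$. We fix such a point $q$ for the rest of the proof.

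\medskip\noindent\textbf{Step 2:} The energy identity when $N=0$.

Proposition~\ref{prop:one}, applied to $D_n^*$, gives a regular bubble of energy
$b=\beta\ge4$.

\medskip\noindent\textbf{Step 3:} The energy identity when $N>0$.

Choose $s_n\le\rho_n$ with $\alpha_n(B_{s_n}(0))=1$. Since $f_n\le\lambda_n$, the
numbers $\delta_n=(\lambda_ns_n^2)^{-1}$ are bounded, and we may assume
$\delta_n\to\delta_0$. On $B_{1/s_n}$, the smooth functions
\[
W_n(x)=v_n(s_nx)-2N\log|x|+\log(\lambda_ns_n^2)
\]
satisfy $\delta_n|x|^{2N}e^{W_n}\le1$ and
\[
-\Delta W_n=K(s_nx)|x|^{2N}e^{W_n}\big(1-\delta_n|x|^{2N}e^{W_n}\big),\qquad
\int|x|^{2N}e^{W_n}\le C .
\]
We have $\int_{B_1}(-\Delta W_n)=2\pi$ and
$W_n^+\le|x|^{2N}e^{W_n}+2N\big|\log|x|\big|$. By Theorem~\ref{thm:BM}(a),
$W_n\le C$ on $B_{1/2}$, and therefore $\int e^{W_n}\le C$. We apply
Theorem~\ref{thm:BM}(b) on $B_2,B_3,\dots$ and take a diagonal subsequence. The choice
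of $s_n$ excludes (ii). So either (i) or (iii) holds on all of $\R^2$. In case (iii),
$S$ is finite because the total mass is bounded, and $0\notin S$ because $W_n\le C$ on
$B_{1/2}$.

Consider the weak limits on $\R^2$ of $\alpha_n$ and $P_n$, rescaled by $s_n$. If
$T_n\to\infty$ slowly, the discs $D_n=B_{T_ns_n}(0)$ are isolated with multiplicity
$N$, and $\alpha(D)\ge1$ and $P(D)$ are the total masses of these limits. Letting
$\rho_n$ tend to zero more slowly if necessary, we have $D_n\subset D_n^*$. By
Proposition~\ref{prop:noloss},
\[
\alpha(D)=\beta .
\]

\smallskip\noindent\textbf{Case 1:} Alternative (i) holds. By elliptic estimates,
$W_n\to W$ in $C^2_{loc}(\R^2)$. Put $\theta=e^{-W(0)/(2N+2)}$. Then
$\varphi(x)=W(\theta x)-W(0)$ solves \eqref{eq:bubble} with $h=|x|^{2N}$ and
$\delta=\delta_0\theta^{-2}$. The function $W_n(x)$ differs from
$w_n(s_nx)+\zeta(s_nx)$ by a constant. So $(0,\theta s_n)$ is a singular bubble, and
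its energy is $b=\alpha(D)=\beta\ge4(1+N)$.

\smallskip\noindent\textbf{Case 2:} Alternative (iii) holds, with
$S=\{z_1,\dots,z_L\}$. Both rescaled limits are then supported on $S$. If $t_n\to0$
slowly, the discs $D_n^k=B_{t_ns_n}(s_nz_k)$ are isolated, and they have multiplicity
$0$ because $z_k\ne0$. They satisfy $\alpha(D^k)>0$ and
\[
\alpha(D)=\sum_{k=1}^L\alpha(D^k),\qquad P(D)=\sum_{k=1}^LP(D^k).
\]
Proposition~\ref{prop:one} gives a regular bubble of energy $b_k=\alpha(D^k)$ in each
$2D_n^k$, and these $L$ bubbles are distinct. Thus $\beta=\sum_kb_k$. By
Lemma~\ref{lem:poh}, $b_k\ge4$, $P(D^k)=b_k^2$ and $P(D)=\beta^2-4N\beta$. This is
\eqref{eq:quad}. Since $N>0$, it rules out $L=1$.

\medskip\noindent\textbf{Step 4:} There are no other bubbles.

For any bubble, the rescaled density $\mu_n^2(Kf_n)(x_n+\mu_nx)$ converges locally
uniformly to $-\Delta\varphi$. Take two bubbles that are not identified along any
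subsequence, and fix $R$. Along a subsequence, either the discs $B_{R\mu_n}(x_n)$ and
$B_{R\mu_n'}(x_n')$ are disjoint, or one radius is negligible compared with the other.
In both cases the mass of their intersection tends to zero. Letting $R\to\infty$, we
see that the energies of distinct bubbles add up to at most $\beta$. The bubbles found
in Steps 2 and 3 already account for $\beta$, and every bubble has positive energy. So
there is no other.

Finally, the limits $\varphi$ of two identified bubbles differ by a translation, a
dilation and an additive constant. They therefore have the same energy. They also have
the same type. Indeed, $\Delta\varphi(x_0)=0$ for a singular bubble, whereas for a
regular one the strong maximum principle gives $\delta e^\varphi<1$, and so
$\Delta\varphi<0$ everywhere. This proves (2) and (3).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:small}}]
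The local masses add up to $2\bar N$, so the first two assertions follow from
\eqref{eq:gap}. In the last one, $\beta=2\bar N$, and $(\beta,N)$ is one of $(10,1)$,
$(12,1)$, $(14,1)$, $(14,2)$. Suppose that (3-2) holds, and write \eqref{eq:quad} as
\[
\sum_kb_k(\beta-b_k)=4N\beta .
\]
Since $\beta-b_k\ge4(L-1)$, we get $L\le N+1$. Equality forces every $b_k=4$, and hence
$\beta=4(N+1)$, which is not on the list. The only case left is $(\beta,N)=(14,2)$ with
$L=2$. There the left side is $2b_1b_2\le98$, while the right side is $112$.
\end{proof}

\end{document}
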